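\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\hat{\mathfrak{g}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
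\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Positive conjugate Bailey pairs]{Positive conjugate Bailey pairs
for all root systems.\\[1mm]
{\tiny From winding subalgebras to fractional-level configuration sums}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 05A30, 17B67; Secondary 14M15, 17B56, 32L20, 82B23}

\begin{abstract}
The string functions of an untwisted affine Lie algebra at level $N=p'/p-h$,
with $h$ the dual Coxeter number, form a conjugate Bailey pair with certain
alternating sums that generalize the configuration sums of Forrester and
Baxter. We prove that, for every root system, these sums have nonnegative
coefficients whenever $N>-h/p$. This includes all positive $N$, and for $p=2$
the bound is best possible. The coefficients count homomorphisms, over a
winding subalgebra, from a local Weyl module to an integrable module.
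The proof realizes the dual of a local Weyl module as a space of
square-integrable polynomials, attached to an arbitrarily small fractional
power of the basic line bundle on an affine Schubert variety.
We also obtain positive polynomial versions of Kac--Wakimoto branching functions.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Notation}
$\N$ is the set of positive integers, $(a)_n=\prod_{k=0}^{n-1}(1-aq^k)$, and
$F\geq 0$ means that the series $F$ has nonnegative coefficients.
We fix a simple complex Lie algebra $\g=\g_-\oplus\fh\oplus\g_+$ of rank $r$,
with Weyl group $W$, sign character $\epsilon$, weight lattice $P$, dominant
weights $P_+$, Weyl vector $\rho$, highest root $\theta$ and dual Coxeter
number $h$. The invariant form is normalized by $(\theta|\theta)=2$, and $M$
is the lattice spanned by the long roots. For $\mu\in P_+$ we put
$(q)_\mu=\prod_{i=1}^r(q)_{\langle\mu,\alpha_i^\vee\rangle}$.
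The affine algebra is $\gh=\g[t,t^{-1}]\oplus\C K\oplus\C d$, with
$\Lambda_0$ and $\delta$ as in \cite{Kac}.
Hermitian forms are linear in the first argument.

\section{The Bailey lemma and root systems}\label{sec BL}

Bailey's method \cite{Bailey} for proving identities of Rogers--Ramanujan type
uses two transforms with a common kernel. In the cases of most interest this
kernel is, up to normalization, a Gaussian polynomial. Gaussian polynomials are
the graded weight multiplicities of the local Weyl modules of
$\mathfrak{sl}_2[t]$, so the method has a version for each $\g$.

Let $\qbin{\mu}{\lambda}$ be the graded multiplicity of $\lambda\in P$ in the
local Weyl module of $\g[t]$ with highest weight $\mu\in P_+$. We call
$(\alpha,\beta)$ a Bailey pair and $(\gamma,\delta)$ a conjugate Bailey pair if
\begin{equation}\label{BP}
\beta_\mu=\sum_{\lambda\in P}\frac{\alpha_\lambda}{(q)_\mu}\qbin{\mu}{\lambda}
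\qquad\text{and}\qquad
\gamma_\lambda=\sum_{\mu\in P_+}\frac{\delta_\mu}{(q)_\mu}\qbin{\mu}{\lambda}.
\end{equation}
Subject to convergence, two such pairs satisfy
\begin{equation}\label{abcd}
\sum_{\lambda\in P}\alpha_\lambda\gamma_\lambda
=\sum_{\mu\in P_+}\beta_\mu\delta_\mu .
\end{equation}
In type A this is essentially the formulation of Warnaar \cite{Warnaar}.

Schilling and Warnaar \cite{SW} discovered that the A$_1^{(1)}$ string functions
of level $p'/p-2$ form the $\gamma$-half of a conjugate Bailey pair. The
$\delta$-half consists of the one-dimensional configuration sums of
\cite{ABF,FB}. These polynomials are defined by alternating sums, but for
$p<p'$ they count lattice paths, or partitions with prescribed hook differences
\cite{ABBBFV}. Their positivity underlies the constant-sign formulas of \cite{SW}.

Warnaar \cite{Warnaar} extended the pair to type A, subject to a conjectured
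expansion of Kostka numbers. As a formal identity it holds for all $\g$, by
orthogonality of Macdonald polynomials (Proposition~\ref{prop exp}).
The difficulty is to show that $\delta_\mu\geq0$.
At integer level, that is for $p=1$, this is a theorem of Kato and Loktev
\cite{KL}, who identified $\delta_\mu$ with a graded space of coinvariants;
see also \cite{CF,FF}. At fractional level there are the nonunitary
type A path models of Nakanishi \cite{Nakanishi}, built on the vector
representation. We know of no path model that covers general $\g$ and $\mu$.

The purpose of this paper is to prove that $\delta_\mu\geq 0$ for every $\g$,
every $\mu$ and every level
\begin{equation}\label{range}
N=p'/p-h>-h/p ,
\end{equation}
and to say what the coefficients count. The range \eqref{range} contains all
positive levels and reaches below zero. For $p=2$ it is exactly the range in
which positivity holds. For $p\geq3$ we do not determine the exact range, and
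for A$_1$ it is known to be larger. Nor do we give a path model or a fermionic
formula for $\delta_\mu$.

Let us indicate where \eqref{range} comes from. The Weyl group that occurs in
$\delta_\mu$ is that of the winding subalgebra obtained from $t\mapsto t^p$,
as in the work of Kac and Wakimoto \cite{KW90}. So $\delta_\mu$ is an Euler
characteristic for $\g[t^p]$, whose coefficients involve an \emph{integrable}
module of level $p'-h$. Teleman's form of the Nakano identity
\cite{FGT,Slofstra,Teleman} kills the higher cohomology if the coefficients
have enough positive curvature, and it contributes $2h$ to the level.
By a principle of Berndtsson \cite{Berndtsson}, spaces of square-integrable
holomorphic forms are positively curved. We show that the dual of a local Weyl
module is such a space at level $h+\ell$, where $\ell>0$ may be taken as small
as we please. Winding multiplies this level by $p$. The resulting condition is
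$(p'-h)+2h>p(h+\ell)$, which becomes \eqref{range} as $\ell\to0$.

Sections~\ref{sec cs} and \ref{sec string} introduce the configuration sums and
the string functions. The main theorem is stated in Section~\ref{sec main} and
proved in Sections~\ref{sec L2} and \ref{sec van}. In Section~\ref{sec br} the
same method is applied to arbitrary Demazure modules and to branching functions.
Section~\ref{sec two} records what \eqref{abcd} gives for two fractional levels.

\section{One-dimensional configuration sums}\label{sec cs}

Let $\mu\in P_+$ and let $\mu_-$ be the antidominant element of $W\mu$.
The local Weyl module $\cW(\mu)$ of Chari and Pressley \cite{CP} is the universal
finite-dimensional $\g[t]$-module generated by a vector $v_-$ of weight $\mu_-$
such that
\[
\g_-[t]\,v_-=0,\qquad t\fh[t]\,v_-=0 .
\]
It is graded by powers of $t$, with $v_-$ in degree $0$, and its weights lie in
the convex hull of $W\mu$.

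We also need its truncations. Let $\ell>0$ be a rational number such that
$\tau=\mu_-/\ell$ lies in $M$, and define $\cW_\ell(\mu)$ by imposing the
further relations
\begin{equation}\label{trunc}
(\g_\alpha\otimes t^n)\,v_-=0\qquad(\alpha>0,\ n\geq-(\alpha|\tau)).
\end{equation}
For $\ell\in\N$ these are $\g$-stable Demazure modules of level $\ell$.
If $(\alpha|\mu_-)=0$ then \eqref{trunc} already holds in $\cW(\mu)$, since
$\mu_-+\alpha$ is too long to be a weight. For the other roots it holds for
reasons of degree once $\ell$ is small. Hence
\begin{equation}\label{small}
\cW_{1/m}(\mu)=\cW(\mu)\qquad\text{for all large $m\in\N$ with $m\mu\in M$.}
\end{equation}
We put $\cW_0(\mu)=\cW(\mu)$, and for $\ell\geq0$ we write
$\qbin{\mu}{\lambda}_\ell=\sum_n q^n\dim\cW_\ell(\mu)_{\lambda,n}$ for the
graded dimension of the $\lambda$-weight space. The label $\ell=0$ is dropped.

\begin{definition}\label{def cs}
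Let $p,p'\in\N$ and let $\nu\in P_+$ satisfy $(\nu+\rho|\theta)<p'$.
For $\eta\in M$ set
\[
e_\nu(\eta)=p\bigl(\tfrac12p'(\eta|\eta)+(\eta|\nu+\rho)\bigr).
\]
The configuration sum of fusion level $\ell$ is
\begin{equation}\label{X}
X^{(p,p')}_{\nu}(\mu;\ell)=\sum_{\eta\in M}\sum_{w\in W}\epsilon(w)\,
q^{e_\nu(\eta)}\qbin{\mu}{w(\nu+\rho+p'\eta)-\rho}_\ell ,
\end{equation}
and $X^{(p,p')}_\nu(\mu)=X^{(p,p')}_\nu(\mu;0)$.
\end{definition}

No coprimality is assumed. Since $(\rho|\theta)=h-1$, the existence of $\nu$
forces $p'\geq h$. For $\g=\mathfrak{sl}_2$, with weights identified with
integers, \eqref{X} is the following sum of Gaussian polynomials:
\[
X^{(p,p')}_\nu(L)=\sum_{j\in\Z}q^{pj(p'j+\nu+1)}
\biggl\{\qbin{L}{\frac{L+\nu}2+p'j}_q-\qbin{L}{\frac{L-\nu-2}2-p'j}_q\biggr\}.
\]
This is the polynomial $X^{(p,p')}_{0,\nu+1}(L,1)$ of \cite{SW}.

\section{Characters and string functions}\label{sec string}

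For $p,p',\nu$ as in Definition~\ref{def cs} define
\begin{equation}\label{char}
\chi^{(p,p')}_\nu=
\frac{\sum_{\eta\in M}\sum_{w\in W}\epsilon(w)\,q^{e_\nu(\eta)}
e^{w(\nu+\rho+p'\eta)-\rho}}
{(q)_\infty^r\prod_{\alpha>0}(e^{-\alpha})_\infty(qe^{\alpha})_\infty}
=\sum_{\lambda\in P}\cC^{(p,p')}_{\lambda,\nu}(q)\,e^\lambda .
\end{equation}
For $p=1$ this is the Weyl--Kac formula. In particular $e_\nu(\eta)$ is always
a nonnegative integer, and $\chi^{(p,p')}_\nu\in\Z[P]^W[[q]]$.
Suppose that $p$ is prime to $p'$ and to the ratio of the squared lengths of
long and short roots. Then, by Kac and Wakimoto \cite{KW88}, \eqref{char} is the
character of the admissible $\gh$-module of highest weight $N\Lambda_0+\nu$,
and the $\cC^{(p,p')}_{\lambda,\nu}$ are its string functions up to powers of $q$.
Following \cite{SW} we keep the name for all $p$ and $p'$.

The graded character $P_\mu=\sum_\lambda\qbin{\mu}{\lambda}e^\lambda$ of
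$\cW(\mu)$ is the Macdonald polynomial at $t=0$, see \cite{CI,LNSSS}.
The $P_\mu$ are unitriangular with respect to the Weyl characters, and satisfy
\cite{CI,Macdonald}
\begin{equation}\label{orth}
\frac{(q)_\infty^r}{|W|}\CT\Bigl(P_\kappa\overline{P}_{\mu}
\prod_{\alpha}(e^\alpha)_\infty\Bigr)=\delta_{\kappa,\mu}\,(q)_\mu .
\end{equation}
Here the product is over all roots, the bar sends $e^\lambda$ to $e^{-\lambda}$,
and $\CT$ is the coefficient of $e^0$.

\begin{proposition}\label{prop exp}
We have $\chi^{(p,p')}_\nu=\sum_{\mu\in P_+}X^{(p,p')}_\nu(\mu)\,P_\mu/(q)_\mu$,
the sum converging $q$-adically.
\end{proposition}

\begin{proof}
By unitriangularity $\chi^{(p,p')}_\nu=\sum_\mu a_\mu P_\mu$ with
$a_\mu\in\Z[[q]]$ tending to zero. Write the numerator of \eqref{char} as
$e^{-\rho}A$, so that $A$ is $W$-antisymmetric. By \eqref{orth} and the Weyl
denominator formula,
\[
a_\mu(q)_\mu=\frac1{|W|}\CT\Bigl(A\,\overline{P}_\mu
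\sum_{w\in W}\epsilon(w)e^{-w\rho}\Bigr)
=\CT\bigl(e^{-\rho}A\,\overline{P}_\mu\bigr)=X^{(p,p')}_\nu(\mu).\qedhere
\]
\end{proof}

\section{Positive conjugate Bailey pairs}\label{sec main}

We now state our main result. Take a second copy of $\gh$, with loop variable
$s$, and let $L$ be its integrable module of highest weight
$(p'-h)\Lambda_0+\nu$. Setting $s=t^p$ makes $L$ a $\g[t^p]$-module.
We grade $L$ so that the highest weight vector has degree $0$ and $s$ has
degree $p$.

\begin{theorem}\label{thm main}
Let $p,p',\nu$ be as in Definition~\ref{def cs} and let $\mu\in P_+$.
Let $\ell$ be $0$, or a positive rational number with $\mu\in\ell M$. If
\begin{equation}\label{hyp}
p'>(p-1)h+p\ell,
\end{equation}
then
\begin{equation}\label{Hom}
X^{(p,p')}_\nu(\mu;\ell)=\sum_{n\geq0}q^n
\dim\Hom_{\g[t^p]}\bigl(\cW_\ell(\mu),L\bigr)_n ,
\end{equation}
where the subscript $n$ selects the maps that lower degrees by $n$.
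In particular $X^{(p,p')}_\nu(\mu;\ell)\geq0$.
\end{theorem}

The proof is postponed to Section~\ref{sec van}. We first draw the consequence
announced in Section~\ref{sec BL}.

\begin{corollary}\label{cor CBP}
For every simple Lie algebra $\g$ the sequences
\begin{equation}\label{CBP}
\gamma_\lambda=\cC^{(p,p')}_{\lambda,\nu}(q)\qquad\text{and}\qquad
\delta_\mu=X^{(p,p')}_\nu(\mu)
\end{equation}
form a conjugate Bailey pair. If $N=p'/p-h>-h/p$, then every $\delta_\mu$ is a
polynomial with nonnegative integer coefficients.
\end{corollary}

\begin{proof}
Extract the coefficient of $e^\lambda$ in Proposition~\ref{prop exp}, and apply
Theorem~\ref{thm main} with $\ell=0$.
\end{proof}

For $\g=\mathfrak{sl}_2$ the pair \eqref{CBP} is that of \cite[Cor.~4.2]{SW}.
For $p=1$ and $\ell=0$, formula \eqref{Hom} is dual to the formula of \cite{KL}.

When $p=2$ the corollary leaves out only $p'=h$, and there positivity fails.
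Indeed, $X^{(p,h)}_0(\theta)$ is a signed sum of graded multiplicities of simple
$\g$-modules in $\cW(\theta)$. A highest weight $\kappa$ can contribute only if
$(\kappa|\kappa+2\rho)/2h$ is an integer, which leaves $\kappa=0$ and
$\kappa=\theta$. These come from $\eta=0$ and $\eta=-\theta$, and they occur in
$\cW(\theta)$ with graded multiplicities $q$ and $1$. Hence
\[
X^{(p,h)}_0(\theta)=q-q^p .
\]

\section{Square-integrable polynomials on Schubert cells}\label{sec L2}

In this section $\fa=\fn^-\oplus\ft\oplus\fn$ is any symmetrizable Kac--Moody
algebra, and $\fb=\ft\oplus\fn$. Let $a\mapsto a^*$ be the antilinear
anti-involution that interchanges the Chevalley generators $e_i$ and $f_i$ and
fixes the real form $\ft_\R$. All weights are real on $\ft_\R$.
Choose fundamental weights $\Lambda_i$ and put $\rho_\fa=\sum_i\Lambda_i$.
Integrable highest weight modules carry positive definite Hermitian forms for
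which $a^*$ is adjoint to $a$ \cite[Thm.~11.7]{Kac}.

Fix a weight $\xi=\sum_{i\in J}\xi_i\Lambda_i$ with real coefficients $\xi_i>0$.
Fix also a Weyl group element $w$ that is shortest in its coset modulo the
stabilizer of $\xi$. For $i\in J$ let $v_i\in L(\Lambda_i)$ be an extremal
vector of weight $w\Lambda_i$, and let $D_i=U(\fb)v_i$, a finite-dimensional
space. Let $\cU$ be the pro-unipotent group of $\fn$. The orbit
\[
\Omega=\cU\cdot(v_i)_{i\in J}\subset\bigoplus_{i\in J}D_i
\]
is the Schubert cell of $w$. It is an affine space whose dimension $k$ is the
length of $w$, and it has a $\cU$-invariant algebraic volume form $dx$.
For $x=(x_i)\in\Omega$ put
\[
\varphi(x)=\sum_{i\in J}\xi_i\log\|x_i\|^2 .
\]

\begin{definition}
$E=E_w(\xi)$ is the space of holomorphic functions $f$ on $\Omega$ such that
$\|f\|^2=\int_\Omega|f|^2e^{-\varphi}|dx|^2$ is finite.
\end{definition}

Since $e^\varphi$ grows polynomially, $E$ is a finite-dimensional space of
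polynomials. To describe it we use the Bott--Samelson variety $Z$ of a reduced
word $w=s_{i_1}\cdots s_{i_k}$, for which see \cite[\S\S7.1, 8.1]{Kumar}.
It is a smooth projective compactification of $\Omega$ whose boundary
$Z_1\cup\dots\cup Z_k$ has simple normal crossings.
Each dominant integral $\Lambda$ gives a globally generated line bundle
$\cL_\Lambda$ on $Z$, whose space of sections is the dual of the Demazure module
$D_w(\Lambda)=U(\fb)L(\Lambda)_{w\Lambda}$. The section dual to the extremal
vector has divisor $\sum_j\langle\Lambda,\vartheta_j^\vee\rangle Z_j$, where
$\vartheta_j=s_{i_k}\cdots s_{i_{j+1}}\alpha_{i_j}$ runs over the positive roots
that $w$ makes negative. The canonical bundle of $Z$ is
$\cL_{\rho_\fa}^{-1}(-\sum_jZ_j)$.

\begin{lemma}\label{lem ord}
A nonzero polynomial $f$ lies in $E$ if and only if
\[
\ord_{Z_j}f+\langle\xi-\rho_\fa,\vartheta_j^\vee\rangle>0\qquad(1\leq j\leq k).
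\]
\end{lemma}

\begin{proof}
The only invertible polynomials on $\Omega$ are constants. So a divisor supported
on the boundary is determined by its class, and $dx$ has a pole of order
$1+\langle\rho_\fa,\vartheta_j^\vee\rangle$ along $Z_j$.
Let the $z_j$ be local equations of the $Z_j$ through a given point.
Near that point $\|x_i\|$ is comparable to
$\prod_j|z_j|^{-\langle\Lambda_i,\vartheta_j^\vee\rangle}$.
Thus $e^{-\varphi}|dx|^2$ is comparable to
$\prod_j|z_j|^{2\langle\xi-\rho_\fa,\vartheta_j^\vee\rangle-2}$ times Lebesgue
measure. Now expand $f$ in a Laurent series.
\end{proof}

Next we let all of $\fa$ operate on $E$. For $a\in U(\fa)$ define bounded smooth
functions on $\Omega$ by
\[
\langle a\rangle_i=\frac{(ax_i,x_i)}{(x_i,x_i)},\qquad
m_a=\sum_{i\in J}\xi_i\langle a\rangle_i .
\]
Let $\Pi$ be the orthogonal projection of $L^2(e^{-\varphi}|dx|^2)$ onto $E$,
and set
\[
\pi(a)f=-\Pi(m_af)\qquad(a\in\fa,\ f\in E).
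\]
Since $m_{a^*}=\overline{m_a}$, we have $\pi(a^*)=\pi(a)^*$.
The failure of $\pi$ to be a representation is measured by its curvature
\begin{equation}\label{R}
R(z,y)=[\pi(z),\pi(y)]-\pi([z,y])\qquad(z\in\fn,\ y\in\fn^-).
\end{equation}

Extend weights to $\fb$ by zero on $\fn$. For $a\in\fb$ let $a^\sharp$ be the
holomorphic vector field on $\Omega$ with components
$ax_i-\langle w\Lambda_i,a\rangle x_i$. The second part of the next lemma is
Berndtsson's argument \cite{Berndtsson}, written out in the present setting.

\begin{lemma}\label{lem curv}
\textup{(i)} For $a\in\fb$ we have
$\pi(a)=-a^\sharp-\langle w\xi+\rho_\fa-w\rho_\fa,a\rangle$.
In particular $\pi$ is a representation of $\fb$, and by adjointness also of
$\ft\oplus\fn^-$.

\textup{(ii)} For all $z_1,\dots,z_n\in\fn$ and $f_1,\dots,f_n\in E$,
\begin{equation}\label{Nakpos}
\sum_{j,l}\bigl(R(z_j,z_l^*)f_l,f_j\bigr)\geq0 .
\end{equation}
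\end{lemma}

\begin{proof}
The field $a^\sharp$ is complete. Its divergence with respect to $dx$ is the
constant $\langle\rho_\fa-w\rho_\fa,a\rangle$, because $\rho_\fa-w\rho_\fa$ is
the sum of the weights of the tangent space at $(v_i)$. Moreover
\[
a^\sharp\varphi=m_a-\langle w\xi,a\rangle
\]
is bounded. So the flow of $a^\sharp$ preserves $E$, and $a^\sharp E\subset E$.

Let $f,g\in E$ and $y\in\fa$, and let $F$ be $f$ or $m_yf$. Transport
$\int F\bar g\,e^{-\varphi}|dx|^2$ by the complex flow of $a^\sharp$ and take the
holomorphic derivative at time $0$. Differentiation under the integral is
allowed, since $E$ is finite-dimensional and the functions
$\langle\,\cdot\,\rangle_i$ are bounded. The result is
\begin{equation}\label{parts}
\Pi(a^\sharp F)=\Pi\bigl((m_a-\langle w\xi+\rho_\fa-w\rho_\fa,a\rangle)F\bigr).
\end{equation}
The case $F=f$ gives (i).

Now let $z\in\fn$ and $y\in\fn^-$. By (i), and by \eqref{parts} with $F=m_yf$,
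\[
\pi(y)\pi(z)f=\Pi(m_y\,z^\sharp f)=\Pi\bigl((m_zm_y-z^\sharp m_y)f\bigr),
\]
whereas $\pi(z)\pi(y)f=\Pi(m_z\Pi(m_yf))$. Using
$z^\sharp\langle y\rangle_i=\langle yz\rangle_i-\langle y\rangle_i\langle z\rangle_i$
we obtain
\begin{equation}\label{Rform}
R(z,y)f=\Pi\Bigl(\sum_i\xi_i\bigl(\langle zy\rangle_i
-\langle z\rangle_i\langle y\rangle_i\bigr)f\Bigr)
-\Pi\bigl(m_z(1-\Pi)(m_yf)\bigr).
\end{equation}
For $x\in\Omega$ define a semidefinite form on $\bigoplus_{i\in J}L(\Lambda_i)$ by
\[
\{Y,Y'\}_x=\sum_i\xi_i\,\frac{(Y_i^\perp,Y_i'^\perp)}{\|x_i\|^2},
\]
where $\perp$ denotes the component orthogonal to $x_i$. Put
\[
F=\sum_lm_{z_l^*}f_l,\qquad Y(x)=\sum_lf_l(x)\,z_l^*x .
\]
By \eqref{Rform} the left side of \eqref{Nakpos} equals
\begin{equation}\label{diff}
\int_\Omega\{Y,Y\}\,e^{-\varphi}|dx|^2-\|(1-\Pi)F\|^2 .
\end{equation}
For a tangent vector $T=(T_i)$ of $\Omega$, direct differentiation gives
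\[
\partial\bar\partial\varphi(T,\overline T)=\{T,T\},\qquad
\bar\partial F(\overline T)=\{Y,T\}.
\]
The $v_i$-coordinate of $x_i$ is $1$ and that of $T_i$ is $0$. So $\{T,T\}>0$ for
$T\neq0$, and $\varphi$ is strictly plurisubharmonic.
H\"ormander's estimate, in the form of \cite[Thm.~4.1]{Demailly}, states that
for such a weight on an affine space
\[
\|(1-\Pi)F\|^2\leq\int_\Omega|\bar\partial F|^2e^{-\varphi}|dx|^2 ,
\]
where $|\bar\partial F|$ is measured in the metric $\partial\bar\partial\varphi$.
By Cauchy--Schwarz, $|\bar\partial F|^2\leq\{Y,Y\}$. So \eqref{diff} is
nonnegative.
\end{proof}

The link with Section~\ref{sec cs} is the following realization of
$\cW_\ell(\mu)$. It is essential here that $\ell$ need not be an integer.

\begin{lemma}\label{lem Weyl}
Let $\fa=\gh$, let $\ell>0$ be rational with $\tau=\mu_-/\ell\in M$, let $w$ be
the translation by $\tau$, and let $\xi=(h+\ell)\Lambda_0$.
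Then $\pi$ is a representation of $\g[t]\oplus\C K\oplus\C d$, in which $K$ acts
by $-(h+\ell)$. As a $\g[t]$-module $E\cong\cW_\ell(\mu)^*$, and $d$ gives the
dual grading up to a real shift.
\end{lemma}

\begin{proof}
The positive roots made negative by $w$ are the $-\alpha+n\delta$ with
$\alpha>0$ and $1\leq n\leq-(\alpha|\tau)$. So $w$ is shortest in $wW$.
Since $\rho_{\gh}\equiv\rho+h\Lambda_0$ modulo $\delta$, for such a root
$\vartheta$ we have
$\langle h\Lambda_0-\rho_{\gh},\vartheta^\vee\rangle
=\langle\rho,\alpha^\vee\rangle>0$.
Lemma~\ref{lem ord}, applied to the weight $h\Lambda_0$ and to $f=1$, gives
\begin{equation}\label{vol}
\int_\Omega\|x\|^{-2h}|dx|^2<\infty .
\end{equation}

Let $G$ be the simply connected group of $\g$. As $\tau$ is antidominant,
$G[[t]]$ acts on $D_0$. Let $O\subset\mathbb{P}(D_0)$ be the orbit of the line
$\C v_0$. This is a $G[[t]]$-orbit in the affine Grassmannian, and we use the
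following standard facts about such orbits \cite[\S2.1]{Zhu}.
The cell $\Omega$ is open and dense in $O$. The complement of $O$ in its closure
has codimension at least $2$. The stabilizer $S$ of $\C v_0$ is connected, with
Lie algebra
\[
(\g_-\oplus\fh)[[t]]\oplus\bigoplus_{\alpha>0}t^{-(\alpha|\tau)}\g_\alpha[[t]].
\]

The weight $\mu_-=\ell\tau$ defines a character of $S$. Let $\cL$ be the
homogeneous line bundle on $O$ whose sections are the functions $\sigma$ on
$G[[t]]$ with $\sigma(gb)=\mu_-(b)\sigma(g)$ for $b\in S$.
By \eqref{trunc}, $v_-\in\cW_\ell(\mu)$ is an eigenvector of $S$ with this
character. Matrix coefficients therefore embed $\cW_\ell(\mu)^*$ in
$H^0(O,\cL)$. Conversely, each section lies in a finite-dimensional submodule.
The dual of that submodule is generated by evaluation at $1$, which satisfies
the relations of $v_-$. Hence
\[
H^0(O,\cL)=\cW_\ell(\mu)^*.
\]

The line $\C v_0$ has $\fh$-weight $\tau$. The weights of the tangent space of
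$O$ at this point add up to $-\sum_{\alpha>0}(\alpha|\tau)\alpha=-h\tau$.
Choose $b\in\N$ with $b\ell\in\N$. Comparing characters of $S$, we find
equivariant isomorphisms
\[
\cL^{b}\cong\cO(b\ell),\qquad K_O\cong\cO(-h),
\]
where $K_O$ is the canonical bundle. The Fubini--Study metric thus induces a
smooth metric on $\cL$ and a smooth volume form on $O$. On $\Omega$ we trivialize
these bundles by $\cU$-invariant sections. Up to constants, the volume form is
then $\|x\|^{-2h}|dx|^2$, and a function $f$ corresponds to a section $\sigma$
with $|\sigma|^2=|f|^2\|x\|^{-2\ell}$.

If $f\in E$, then $\sigma$ is a rational section that is locally square
integrable on $O$, so it is regular on $O$. Conversely, let
$\sigma\in H^0(O,\cL)$. The boundary of $O$ has codimension at least $2$, so
$\sigma^b$ extends to a section of $\cO(b\ell)$ on the normalization of
$\overline O$. Thus $|\sigma|$ is bounded, and $f\in E$ by \eqref{vol}.
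This identifies $E$ with $\cW_\ell(\mu)^*$. We also have
\[
w\xi+\rho_{\gh}-w\rho_{\gh}\equiv(h+\ell)\Lambda_0+\mu_-\pmod{\R\delta},
\]
so Lemma~\ref{lem curv}(i) shows that the action of $\fb$ is the one claimed.

It remains to treat $\g_-$. Let $y\in\g_-$ be a root vector. Then
$[y^*,y]\in\fh$ has trace zero on $E$, and hence so does $R(y^*,y)$.
This operator is positive semidefinite by \eqref{Nakpos}, so it vanishes.
Applying \eqref{Nakpos} to the pair $z,y^*$ now gives $R(z,y)=0$ for all
$z\in\fn$. So $\pi$ is a representation of $\g_-\oplus\fb$. Finally, a
finite-dimensional representation of $\g$ is determined by its restriction to
$\fh\oplus\g_+$.
\end{proof}

\section{Cohomology of winding subalgebras}\label{sec van}

Let $\fa'=\bigoplus_n\fa'_n$ be a symmetrizable Kac--Moody algebra, graded in one
of two ways. Either the grading is the principal one, and we put
$\varrho=\rho_{\fa'}$. Or $\fa'=\gh$ is graded by powers of the loop variable,
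and we put $\varrho=h\Lambda_0$. Give $\fu=\bigoplus_{n>0}\fa'_n$ the Hermitian
form for which the root spaces are orthogonal and
\[
(z,z')=2(\varrho|\alpha)\,(z|z'^*)\qquad(z,z'\in\fa'_\alpha).
\]
Let $\{z_j\}$ be an orthonormal basis of root vectors, let $\iota_j$ denote
contraction with $z_j$, and let $\fu^\vee$ be the graded dual of $\fu$.

Let $V$ be a space with a positive definite Hermitian form, and let
$\pi:\fa'\to\operatorname{End}V$ be a linear map. Assume that
$\pi(a^*)=\pi(a)^*$ and that $\pi$ restricts to a representation of
$\fa'_0\oplus\fu$. Assume also that $V$ is a sum of finite-dimensional weight
spaces, with weights bounded above by finitely many weights.
Define $R$ by \eqref{R}. The cochain complex
\[
C^b(V)=\bigl(\textstyle\bigwedge^b\fu^\vee\otimes V\bigr)^{\fa'_0},
\]
with the Lie algebra differential $\bar\partial$ of $\fu$, is finite-dimensional.
Nakano's identity expresses its Laplacian as a second Laplacian, plus the degree,
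plus a curvature term. Dropping the second Laplacian leaves
\begin{equation}\label{Nakano}
\|\bar\partial c\|^2+\|\bar\partial^*c\|^2\geq b\,\|c\|^2
+\sum_{j,l}\bigl(R(z_j,z_l^*)\iota_lc,\iota_jc\bigr)\qquad(c\in C^b(V)).
\end{equation}
For the loop grading this is due to Teleman \cite[\S2]{Teleman}, see also
\cite{FGT}. For the principal grading it is \cite[Prop.~4.3]{Slofstra}.

Suppose now that $\fa'$ is embedded in $\fa$ compatibly with $*$, with the same
Cartan subalgebra and with $\fu\subset\fn$.

\begin{lemma}\label{lem van}
Assume that $\pi$ makes $E=E_w(\xi)$ a module over $\fa'_0\oplus\fu$.
Let $L'$ be an irreducible integrable highest weight $\fa'$-module, and let
$\zeta$ be a real character of $\fa'_0$ such that $(\zeta+2\varrho|\alpha)>0$
for all roots $\alpha$ of $\fu$. Then $C^\bullet(L'\otimes E\otimes\C_{-\zeta})$
has no cohomology in positive degree.
\end{lemma}

\begin{proof}
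The curvature of a tensor product is the sum of the curvatures of the factors.
That of $L'$ is zero. That of $E$ contributes a nonnegative amount to
\eqref{Nakano}, by Lemma~\ref{lem curv}(ii). On $\C_{-\zeta}$ we have
\[
R(z_j,z_l^*)=\delta_{j,l}\,\frac{(\zeta|\alpha^{(j)})}{2(\varrho|\alpha^{(j)})},
\]
where $\alpha^{(j)}$ is the root of $z_j$. Since
$b\|c\|^2=\sum_j\|\iota_jc\|^2$, the right side of \eqref{Nakano} is at least
\[
\sum_j\frac{(\zeta+2\varrho|\alpha^{(j)})}{2(\varrho|\alpha^{(j)})}\,
\|\iota_jc\|^2 .
\]
So a harmonic cochain of positive degree is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
By \eqref{small}, and because the inequality \eqref{hyp} is strict, we may
assume $\ell>0$. Take $E$ as in Lemma~\ref{lem Weyl}. Let $\fa'$ be the copy of
$\gh$ with loop variable $s$, with the loop grading, embedded in $\fa=\gh$ by
\begin{equation}\label{wind}
a\otimes s^n\mapsto a\otimes t^{pn},\qquad K\mapsto pK,\qquad d\mapsto d/p .
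\end{equation}
The central element of $\fa'$ acts on $E$ by $-p(h+\ell)$. Put
\[
\zeta=\bigl(p'-h-p(h+\ell)\bigr)\Lambda_0+x\delta\qquad(x\in\R),
\]
so that $L\otimes E\otimes\C_{-\zeta}$ has level zero. For a root $\alpha$ of
degree $n>0$,
\[
(\zeta+2h\Lambda_0|\alpha)=n\bigl(p'-(p-1)h-p\ell\bigr)>0 ,
\]
and Lemma~\ref{lem van} applies. As $x$ varies, the complexes of that lemma run
over the graded pieces of
\[
\bigl(\textstyle\bigwedge^\bullet(s\g[s])^\vee\otimes L\otimes
\cW_\ell(\mu)^*\bigr)^{\g}.
\]
This complex therefore has cohomology in degree $0$ only, where it equals
$\Hom_{\g[t^p]}(\cW_\ell(\mu),L)$.

We compute its Euler characteristic, counting vectors of degree $-n$ with $q^n$.
By the Weyl--Kac formula in base $q^p$, the alternating character of
$\bigwedge^\bullet(s\g[s])^\vee\otimes L$ is the numerator of \eqref{char}
divided by $\prod_{\alpha>0}(1-e^{-\alpha})$. The character of
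$\cW_\ell(\mu)^*$ is $\sum_\lambda\qbin{\mu}{\lambda}_\ell e^{-\lambda}$.
The trivial $\g$-module occurs in a virtual character $F$ with multiplicity
$\CT(F\prod_{\alpha>0}(1-e^{-\alpha}))$. The Euler characteristic is therefore
the right side of \eqref{X}.
\end{proof}

\section{Branching functions}\label{sec br}

With the principal grading in place of the loop grading, the same argument
handles arbitrary Demazure modules and a second boundary weight. The price is a
stronger dominance condition.

Let $\fa$ be a symmetrizable Kac--Moody algebra. Let $\fa'\subset\fa$ be a
subalgebra that is itself a Kac--Moody algebra with Cartan subalgebra $\ft$, and
whose simple roots $\alpha'_j$ are positive real roots of $\fa$. Write $W'$,
$\fb'$ and $L'(\cdot)$ for its Weyl group, Borel subalgebra and simple highest
weight modules.

\begin{theorem}\label{thm Dem}
Let $D=D_w(\Lambda)$ be a Demazure module of $\fa$. Let $\lambda$ and $\nu$ be
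real weights such that $\langle\lambda,\alpha_j'^\vee\rangle\geq0$ and
$\langle\nu+\rho_\fa,\alpha_j'^\vee\rangle\in\N$ for all $j$. Then
\begin{equation}\label{Dem}
\sum_{y\in W'}\epsilon(y)\dim D_{y(\nu+\rho_\fa)-\lambda-\rho_\fa}
=\dim\Hom_{\fb'}\bigl(D\otimes\C_{\lambda+\rho_\fa-\rho_{\fa'}},
L'(\nu+\rho_\fa-\rho_{\fa'})\bigr).
\end{equation}
In particular the left side is nonnegative.
\end{theorem}

\begin{proof}
After moving a Weyl-invariant weight from $\Lambda$ to $\lambda$, we may assume
that $\Lambda$ is a combination of the $\Lambda_i$. Take
$\xi=\Lambda+(1+\varepsilon)\rho_\fa$ with $\varepsilon>0$ small.
By Lemma~\ref{lem ord}, $E_w(\xi)$ consists of the polynomials with poles of order
at most $\langle\Lambda,\vartheta_j^\vee\rangle$ along the $Z_j$. These are the
sections of $\cL_\Lambda$. So, by Lemma~\ref{lem curv}(i),
\[
E\cong(D\otimes\C_{\rho_\fa+\varepsilon w\rho_\fa})^*
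\]
as $\fb$-modules. Put $\zeta=\lambda-\rho_{\fa'}-\varepsilon w\rho_\fa$. Then
$E\otimes\C_{-\zeta}$ is the dual of $D\otimes\C_{\lambda+\rho_\fa-\rho_{\fa'}}$.
Also $\zeta+2\rho_{\fa'}=\lambda+\rho_{\fa'}-\varepsilon w\rho_\fa$ is strictly
dominant for $\fa'$ when $\varepsilon$ is small. Apply Lemma~\ref{lem van} with
the principal grading and $L'=L'(\nu+\rho_\fa-\rho_{\fa'})$. The cohomology in
degree $0$ is the space on the right of \eqref{Dem}. By the Weyl--Kac formula
for $\fa'$, the Euler characteristic is the left side.
\end{proof}

For $\fa'=\fa$ the vanishing behind \eqref{Dem} goes back to Kumar's proof of the
Parthasarathy--Ranga Rao--Varadarajan conjecture \cite{Kumar88}. A condition that
compares the Weyl vectors of a group and of a subgroup appears, in finite type,
in work of He and Thomsen \cite{HT}.

Now take $\fa=\gh$ and let $\fa'$ be the winding subalgebra \eqref{wind}. Its
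simple roots are $p\delta-\theta,\alpha_1,\dots,\alpha_r$. Let $\lambda$ and
$\nu$ be admissible weights whose integral Weyl group is $W'$. The multiplicity
of $L(\nu-n\delta)$ in $L(\lambda)\otimes L(\Lambda)$ is the left side of
\eqref{Dem} with $\nu-n\delta$ in place of $\nu$ and $L(\Lambda)$ in place of
$D$ \cite{KW90}. The Demazure modules exhaust $L(\Lambda)$. Hence the Laurent
polynomials
\[
B_w(q)=\sum_{n\in\Z}q^n\sum_{y\in W'}\epsilon(y)
\dim D_w(\Lambda)_{y(\nu+\rho_{\gh})-\lambda-\rho_{\gh}-n\delta}
\]
converge coefficientwise to the Kac--Wakimoto branching function.

\begin{corollary}
Let $\lambda=N_1\Lambda_0+\bar\lambda$ with $\bar\lambda\in P_+$ and
$(\bar\lambda|\theta)\leq pN_1$. Then $B_w(q)\geq0$ for all $w$, $\Lambda$ and
$\nu$.
\end{corollary}

\section{Identities at two fractional levels}\label{sec two}

Definition~\ref{def cs} says that $\beta_\mu=X^{(p,p')}_\nu(\mu)/(q)_\mu$ forms a
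Bailey pair with the sequence $\alpha$ of coefficients of the numerator of
\eqref{char}. We insert this pair, together with the conjugate pair \eqref{CBP}
for a second set of parameters, into \eqref{abcd}. All sums converge $q$-adically
by Proposition~\ref{prop exp}.

\begin{corollary}
For $i=1,2$ let $p_i,p_i',\nu_i$ be as in Definition~\ref{def cs}. Then
\begin{multline*}
\sum_{\eta\in M}\sum_{w\in W}\epsilon(w)\,
q^{p_1(\frac12p_1'(\eta|\eta)+(\eta|\nu_1+\rho))}\,
\cC^{(p_2,p_2')}_{w(\nu_1+\rho+p_1'\eta)-\rho,\,\nu_2}(q)\\
=\sum_{\mu\in P_+}
\frac{X^{(p_1,p_1')}_{\nu_1}(\mu)\,X^{(p_2,p_2')}_{\nu_2}(\mu)}{(q)_\mu}.
\end{multline*}
If $p_i'>(p_i-1)h$ for $i=1,2$, then every term on the right has nonnegative
coefficients.
\end{corollary}

For $\g=\mathfrak{sl}_2$ this is the symmetric case of the identities in
\cite[\S8]{SW}, with the configuration sums left in the form \eqref{X}.

\end{document}
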